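\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{algo}{Algorithm}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\kb}{{\bar\kappa}}
\newcommand{\hl}{h_{\rm loc}}
\newcommand{\hc}{h_{\rm cov}}
\DeclareMathOperator{\sgn}{sign}

\title{\bf Points of Impact from Sparse and Noisy Functional Data: Minimax Rates and the Limits of Super-Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Points of impact are the time points at which a functional predictor acts on a scalar outcome. They can be estimated faster than at rate $n^{-1/2}$ when rough curves are recorded without error on a very fine grid. What is possible with a few irregular and noisy measurements per curve has been open. We determine the minimax rate, up to constants, for every number $n$ of curves, every number $m$ of noisy measurements per curve and every order $\kappa$ of the diagonal singularity of the covariance. The regression function, the covariance and the number of points are all unknown. For $\kappa\le1/2$, one noisy measurement per curve already gives super-consistency. For Brownian-like curves whose covariance has smoothness $\beta$ off the diagonal, super-consistency is possible if and only if $m\gg n^{1/(3\beta)}$. For $\kappa>2$ it is impossible. A multiscale bisection algorithm attains the rates, and one further step gives normal confidence intervals. For error-free measurements our bounds also match, unless $\kappa\ge1$ and $m$ is below a small power of $n$.
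\end{abstract}

\section{Introduction}

Longitudinal studies often ask at which moments a time-varying quantity matters for a later outcome. The quantity may be an emotional state during a film, or a biomarker during pregnancy. A natural model is
\begin{equation}\label{model}
Y=g\big(X(\tau_1),\dots,X(\tau_S)\big)+\varepsilon ,
\end{equation}
where $X$ is a random curve on $[0,1]$, and the function $g$, the \emph{points of impact} $\tau_1<\dots<\tau_S$ and their number $S$ are unknown.

Po{\ss} et al.~(2020) showed that the $\tau_r$ can be found without estimating $g$. If the covariance of $X$ has a singularity $|s-t|^\kappa$ on the diagonal, with $0<\kappa<2$, their estimator converges at the super-consistent rate $n^{-1/\kappa}$. This requires every curve to be observed without error at about $n^{1/\kappa}$ grid points. Many studies provide only a few noisy measurements per subject, at times that differ between subjects. Po{\ss} et al.~leave sparse and irregular sampling as an open problem (their Section 2.2). They also suggest that smoother curves would permit still faster rates (their Section 2.4.2).

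We solve the first problem and show that the second suggestion is false. Suppose each curve is measured with error at $m$ random times. We identify the minimax rate as the point where an explicit information function crosses one. The upper and lower bounds match up to constants for all $n$ and $m$. For a fixed positive error variance, $m\ge2$, and a covariance of smoothness $\beta$ apart from its singularity, three cases are:
\begin{center}
\begin{tabular}{lll}
\toprule
Curves & Minimax rate & Super-consistency\\
\midrule
very rough, $\kappa<1/2$ & $(nm)^{-\frac1{1+2\kappa}}+n^{-\frac1\kappa}$ & always\\[.5ex]
Brownian-like, $\kappa=1$ & $(nm^{3/2})^{-\frac{\beta}{2\beta+1}}+(n^2m)^{-\frac14}+n^{-1}$ & iff $m\gg n^{\frac1{3\beta}}$\\[.5ex]
differentiable, $\kappa>2$ & $(nm)^{-\frac{\beta}{2\beta+1}}+n^{-\frac12}$ & never\\
\bottomrule
\end{tabular}
\end{center}
The first line also holds for $m=1$. For Brownian-like curves with $\beta=2$, slightly more than $n^{1/6}$ noisy measurements per curve give super-consistency, whereas the earlier theory asks for about $n$ exact ones.

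The unknown covariance is the main difficulty. In a sparse design, a small change of the covariance can imitate a shift of a point of impact. Our estimator therefore compares the cross-covariance of $X$ and $Y$ with the covariance of $X$, at many scales at once. Our lower bound hides a shift in the covariance, scale by scale.

Point impact models go back to Lindquist and McKeague (2009) and McKeague and Sen (2010). The latter obtain the rate $n^{-1/\kappa}$, a limit law and bootstrap intervals for one point in a linear model with fractional Brownian curves. Kneip et al.~(2016) allow an unknown number of points and introduce the second differences on which Po{\ss} et al.~(2020) build. Ferraty et al.~(2010) select design points for nonparametric prediction. These papers treat curves observed completely or on a fine common grid. Transitions from sparse to dense sampling are known for means and covariances (Cai and Yuan, 2011; Zhang and Wang, 2016) and for functional linear regression (Yan and Yao, 2026). We know of no such result for points of impact.

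Several of our tools have earlier sources. Locating singularities of the cross-covariance is the idea of Kneip et al.~(2016) and Po{\ss} et al.~(2020). Goldenshluger et al.~(2006) locate a singularity in white noise by the zero crossing of a smooth contrast. Our rates for $m=1$ are the analogues of theirs, which they obtain up to logarithms when $\kappa\le1/2$. The elbow at $\kappa=1/2$ is familiar from cusp estimation (Dachian et al., 2018). Nearest neighbour control variates come from Monte Carlo integration (Blanchet et al., 2023; Leluc et al., 2025), and Kassi and Patilea (2025) use them for functional data.

Section \ref{sec:poi} presents the framework, the algorithm and the minimax results. Section \ref{sec:inf} gives confidence intervals. The proofs are in the appendices.

\section{Estimating points of impact}\label{sec:poi}

\subsection{Theoretical framework}

Fix $\kappa>0$, not an even integer, $\beta>\max(\kappa,1)$ and $L\ge1$. (For even $\kappa$, $|s-t|^\kappa$ has no singularity.) Put $\kb=\min(\kappa,2)$. The norm of $C^\beta$ bounds all derivatives of order less than $\beta$, and the H\"older constants, with exponent $\beta+1-\lceil\beta\rceil$, of the highest of these. Unless stated otherwise, $C$ and the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $\kappa,\beta,L$.

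\begin{assumption}\label{a1}
$X$ is a centered continuous Gaussian process with covariance
$$\sigma(s,t)=a(s,t)+c(s,t)|s-t|^\kappa ,$$
where $\|a\|_{C^\beta}\le L$, $\|c\|_{C^\beta}\le L$ and $|c(t,t)|\ge1/L$ for all $t$.
\end{assumption}

This form covers the covariances given as examples by Po{\ss} et al.~(2020). Brownian motion and the Ornstein--Uhlenbeck process have $\kappa=1$. Fractional Brownian motion away from the origin has $\kappa=2H$. Mat\'ern covariances of any non-integer order $\kappa/2$ are also included.

\begin{assumption}\label{a2}
Model \eqref{model} holds with $S\ge0$, $\E(\varepsilon|X)=0$ and $\E Y^4\le L$. The $\tau_r$ are at distance at least $1/L$ from each other and from $\{0,1\}$. The best linear predictor $\sum_r\vartheta_rX(\tau_r)$ of $Y$ satisfies $1/L\le|\vartheta_r|\le L$.
\end{assumption}

For smooth $g$, Stein's lemma gives $\vartheta_r=\E\,\partial_rg(X(\tau_1),\dots,X(\tau_S))$. So the last condition is a uniform version of that of Po{\ss} et al.~(2020). Let $\mathcal P$ be the class of distributions satisfying both assumptions. The residual of $X(s)$ after projection on $X(\tau_1),\dots,X(\tau_S)$ is independent of these variables, and hence uncorrelated with $Y$. This gives their identity
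\begin{equation}\label{stein}
f(s):=\E(X(s)Y)=\sum_{r=1}^S\vartheta_r\sigma(s,\tau_r).
\end{equation}

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)$. We observe $Y_i$ and $(T_{ij},W_{ij})$, where
$$W_{ij}=X_i(T_{ij})+\varsigma U_{ij},\qquad j=1,\dots,m .$$
The $T_{ij}$ are uniform on $[0,1]$ and the $U_{ij}$ are standard normal. They are independent of each other and of the $(X_i,Y_i)$. Both $m\ge1$ and $\varsigma\in[0,1]$ may depend on $n$. The loss is $\ell(\widehat\tau,\tau)=\min(1,\max_r|\widehat\tau_r-\tau_r|)$ if $\widehat S=S$, and $1$ otherwise.

The design enters the rates through
$$\nu=\frac{\max(\varsigma^2,m^{-\kb})}{m},\qquad \rho=\nu^{1/(1+\kappa)},\qquad v(\delta)=\max\Big(\delta^\kappa,\frac\nu\delta\Big).$$
The two terms in $v$ are equal at $\delta=\rho$. Let $\D=\{1,\frac12,\frac14,\dots\}$. All sums over $\delta$ run over $\D$. For a shift $h\in\D$ and a scale $\delta\ge h$, put
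$$A_\delta=h\delta^{\kappa-1},\qquad \eta_\delta=A_\delta^{1/\beta},\qquad \delta_h=h^{1/(\beta+1-\kappa)} .$$
Call $\delta$ \emph{exposed} if $A_\delta\ge\delta^\beta$, that is, if $\delta\le\delta_h$. Otherwise call it \emph{masked}. Define
\begin{equation}\label{info}
I(h)=\sum_{h\le\delta\le1}i_\delta,\qquad i_\delta=\frac{nA_\delta^2}{v(\delta)}\,q_\delta,\qquad
q_\delta=\begin{cases}1,&\delta\text{ exposed},\\ \min(1,\eta_\delta/\nu),&\delta\text{ masked},\ m\ge2,\\ 0,&\delta\text{ masked},\ m=1.\end{cases}
\end{equation}
Let $I^\circ(h)$ be the same sum with all $q_\delta=1$, and set
$$h^*=\min\{h\in\D:I(h)\ge1\},\qquad h^\circ=\min\{h\in\D:I^\circ(h)\ge1\}.$$
These minima exist because $I(1)=I^\circ(1)=n$ and $I(h)\le I^\circ(h)\lesssim nh^\kb$. Clearly $h^\circ\le h^*$.

The motivation for \eqref{info} is as follows. Moving a point of impact by $h$ changes $f$, at distance $\delta$ from that point, by about $A_\delta$. A contrast of $f$ at this scale can be estimated with variance $v(\delta)/n$. At a masked scale, Assumption \ref{a1} allows the same change to be produced by a ridge in $\sigma$ of height $A_\delta$ and width $\eta_\delta$. Only pairs of measurements from one curve can reveal the ridge, and they retain the fraction $q_\delta$ of the information.

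\subsection{Estimation algorithm}

\paragraph{Integrals of the curves.} If $m\ge3$, take disjoint sets $J_0,J_1,J_2\subset\{1,\dots,m\}$ of size $\lfloor m/3\rfloor$. Let $\widetilde X_i(s)=W_{ij}$, where $T_{ij}$ is the time nearest to $s$ with $j\in J_0$. If $m\le2$, let $J_0=\emptyset$, $\widetilde X_i=0$ and $J_k=\{k\}$ for $1\le k\le m$. For functions $p,K$ on $[0,1]$ define
\begin{gather*}
Z_{ik}(p)=\int p\widetilde X_i+\frac1{|J_k|}\sum_{j\in J_k}p(T_{ij})\big(W_{ij}-\widetilde X_i(T_{ij})\big),\\
\widehat F(p)=\frac1n\sum_{i=1}^nY_iZ_{i1}(p),\qquad \widehat G(p,K)=\frac1n\sum_{i=1}^nZ_{i1}(p)Z_{i2}(K).
\end{gather*}
The last two are unbiased for $F(p)=\int pf$ and $G(p,K)=\iint p(s)K(u)\sigma(s,u)\,ds\,du$. We use $\widehat G$ only when $m\ge2$.

\paragraph{Test functions.} Fix an even $\varphi$ and an odd $\psi$, infinitely differentiable and supported in $\{1/2<|x|<1\}$, such that for all integers $0\le k<\beta$
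\begin{gather*}
\int\varphi(x)x^kdx=\int\psi(x)x^kdx=\int\psi(x)x^k|x|^\kappa dx=0,\\
\int\varphi(x)|x|^\kappa dx=\kappa\int\psi(x)\sgn(x)|x|^{\kappa-1}dx=1 .
\end{gather*}
They exist because distinct powers of $x$ are linearly independent on $(1/2,1)$ and $\kappa$ is not even. For $\chi\in\{\varphi,\psi\}$ write $\chi_{\delta,t}(s)=\delta^{-1}\chi((s-t)/\delta)$.

We also need a smoothing kernel adapted to the singularity. Let $\mathcal V$ be the linear span of the functions
$$y\mapsto y^k,\qquad y\mapsto y^k\int\chi(x)x^j|x-y|^\kappa dx\qquad(j,k\ge0,\ j+k<\beta,\ \chi\in\{\varphi,\psi\})$$
on $(-1/2,1/2)$. For $0<\theta\le1/4$, let $K_\theta\in\mathcal V$ satisfy $\int_{-\theta}^\theta K_\theta\,p=p(0)$ for all $p\in\mathcal V$. For $\eta\le\delta/4$, put
$$K_{\delta,\eta,t}(u)=\delta^{-1}K_{\eta/\delta}\big((u-t)/\delta\big)\,1\{|u-t|\le\eta\}.$$

\paragraph{A direction statistic.} Let $\gamma\in\D$ be small. For $h\in\D$, put
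$$\mathcal E=\{\delta\in\D:h/\gamma\le\delta\le\gamma\delta_h\},\qquad \mathcal M=\{\delta\in\D:\delta_h<\delta\le\gamma,\ i_\delta>0\}.$$
Given candidate points $t=(t_l)$ and $\delta\in\mathcal M$, write $K_{\delta l}=K_{\delta,\gamma\eta_\delta,t_l}$. Let $\widehat\vartheta_\delta$ minimize
$$\max_r\Big|\widehat F(\varphi_{\delta,t_r})-\sum_lb_l\,\widehat G(\varphi_{\delta,t_r},K_{\delta l})\Big|$$
over vectors $b$ with entries in $[-L,L]$. Define
$$D_r(h,t)=\sum_{\delta\in\mathcal E}\frac{i_\delta}{A_\delta}\widehat F(\psi_{\delta,t_r})+\sum_{\delta\in\mathcal M}\frac{i_\delta}{A_\delta}\Big(\widehat F(\psi_{\delta,t_r})-\sum_l\widehat\vartheta_{\delta l}\,\widehat G(\psi_{\delta,t_r},K_{\delta l})\Big).$$

\begin{algo}[Detection and bisection]\label{alg} Fix small constants $\gamma,h_0,\delta_0\in\D$.
\begin{enumerate}
\item {\bf Detect.} Retain the points $t\in\gamma\delta_0\mathbb Z\cap[\delta_0,1-\delta_0]$ with $|\widehat F(\varphi_{\delta_0,t})|\ge\delta_0^\kappa/(4L^2)$. Split them into groups at gaps larger than $1/(2L)$. Let $\widehat S$ be the number of groups.
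\item {\bf Initialize.} Let $t_r$ be the first point of the $r$th group, rounded to $(h_0/4)\mathbb Z$. Put $z_r=\sgn\widehat F(\varphi_{\gamma,t_r})$.
\item {\bf Refine.} For $h=h_0,h_0/2,\dots$, as long as $h\ge h^*$, apply the following update twice, each time for all $r$ simultaneously:
$$t_r\leftarrow t_r-\frac h4\,z_r\sgn D_r(h,t).$$
\item {\bf Return} $\widehat\tau_r=t_r$, $r=1,\dots,\widehat S$.
\end{enumerate}
\end{algo}

The algorithm evaluates $O(\log^2n)$ sample means and never estimates $g$. It uses $\kappa,\beta,L$ and $\varsigma$. We do not study adaptation to these quantities.

\subsection{Asymptotic results}

The next two theorems hold for all $n\ge1$, $m\ge1$ and $\varsigma\in[0,1]$.

\begin{theorem}\label{upper}
There are $\gamma,h_0,\delta_0$, depending only on $\kappa,\beta,L$, such that Algorithm \ref{alg} satisfies, for all $P\in\mathcal P$ and $\lambda\ge1$,
$$P(\widehat S\ne S)\le C/n,\qquad P\big(\ell(\widehat\tau,\tau)>\lambda h^*\big)\le C\lambda^{-\kb}.$$
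If $\sigma$ is known, the algorithm with $G$ in place of $\widehat G$ and $q_\delta\equiv1$ satisfies the same bounds with $h^\circ$ in place of $h^*$.
\end{theorem}

Say that $h$ is a \emph{lower bound} if every estimator satisfies $\sup_{P\in\mathcal P}P(\ell(\widehat\tau,\tau)\ge h/C)\ge1/4$.

\begin{theorem}\label{lower}
Let $L$ exceed a constant depending on $\kappa$ and $\beta$.
\begin{itemize}
\item[(i)] $h^\circ$ is a lower bound, even if $S$, $g$ and $\sigma$ are known.
\item[(ii)] $h^*$ is a lower bound if $\kappa<1$. For every $\kappa$, it is a lower bound if $\varsigma^2\ge c_1m^{-\kb}$ for some $c_1>0$, with $C$ then also depending on $c_1$.
\item[(iii)] If $\kappa=1$, then $h^*/\log^2(en)$ is a lower bound for every $\varsigma$.
\end{itemize}
\end{theorem}

Thus $h^*$ is the minimax rate at every fixed positive noise level, for all $m$ and $\kappa$. With a known covariance, $h^\circ$ is the minimax rate at every noise level. To make the rates explicit, put $\kappa_1=(\beta+1)/(2\beta+1)$, $\kappa_2=1/\kappa_1$ and $N=n\nu^{2\beta}$.

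\begin{proposition}\label{rates}
We have
$$h^\circ\asymp\begin{cases}
n^{-1/\kappa}+(\nu/n)^{1/(1+2\kappa)},&\kappa<1/2,\\
n^{-2}+\big(\nu/(n\log(e+n\nu^{1/3}))\big)^{1/2},&\kappa=1/2,\\
n^{-1/\kappa}+n^{-1/2}\rho^{1-\kappa/2},&1/2<\kappa<2,\\
n^{-1/2},&\kappa>2.\end{cases}$$
If $\kappa\le1/2$, then $h^*\asymp h^\circ$. For $\kappa>1/2$, let $\hl=(\nu/n)^{(\beta+1-\kappa)/(2\beta+1)}$. Then $h^*\asymp h^\circ+\hl$ if $m=1$. If $m\ge2$ and $\kappa\notin\{\kappa_1,\kappa_2\}$, then $h^*\asymp h^\circ+\min(\hl,\hc)$, where
$$\hc=\begin{cases}
\nu^\beta(\nu/N)^{1-\kappa},&1/2<\kappa<\kappa_1,\\
\rho^{1-\kappa}(\rho^\kappa\nu/n)^{\beta/(2\beta+1)},&\kappa_1<\kappa<\kappa_2,\\
\nu^\beta\big(N^{-\beta/(2\beta+1)}+N^{-(\kappa-1)/\kappa}\big),&\kappa_2<\kappa<2,\\
(\nu/n)^{\beta/(2\beta+1)},&\kappa>2.\end{cases}$$
\end{proposition}

At $\kappa_1$ and $\kappa_2$ many scales can contribute equally to \eqref{info}, which produces logarithms. Both theorems cover these values. The term $\hl$ comes from the exposed scales, and $\hc$ from learning the covariance. For bounded $m$, $\kappa>1$ and $\kappa\neq\kappa_2$, a second measurement per curve improves the exponent of $n$ from $(\beta+1-\kappa)/(2\beta+1)$ to $\beta/(2\beta+1)$.

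\begin{corollary}\label{cor} Let $L$ be as in Theorem \ref{lower}.
\begin{itemize}
\item[(i)] Fix $\varsigma>0$ and $\kappa\notin\{\kappa_1,\kappa_2\}$. The minimax rate is $o(n^{-1/2})$ if and only if either $\kappa\le1/2$, or $1/2<\kappa<2$ and $m/n^{\gamma^*}\to\infty$, where
$$\gamma^*=\frac12\min\Big\{\frac{2\kappa-1}{\beta+1-\kappa},\ \frac{1+\kappa}{3\beta+1-\kappa},\ \frac1\beta\Big\}.$$
\item[(ii)] For $\kappa<2$, the rate $n^{-1/\kappa}$ is attainable if and only if $m\gtrsim n^{1/\kappa}+\varsigma^2n^{1+1/\kappa}$.
\item[(iii)] If $\kappa\ge1$, $\varsigma^2\le m^{-\kb}$ and $m\ge n^{1/(4\beta-1)}$, then $h^*\asymp h^\circ$, so $h^*$ is again the minimax rate.
\end{itemize}
\end{corollary}

For example, for Brownian-like curves with $\beta=2$ and error-free measurements, the minimax rate is $(nm)^{-1/2}+n^{-1}$ as soon as $m\ge n^{1/7}$.

\medskip\noindent{\bf Remark:} \emph{One region is not settled: $\kappa\ge1$, $\varsigma^2\ll m^{-\kb}$ and $m<n^{1/(4\beta-1)}$. There we show only that the minimax rate lies between $h^\circ$ and $h^*$, and within a factor $\log^2n$ of $h^*$ when $\kappa=1$.}

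\subsection{Generalizations}

\paragraph{Non-Gaussian processes.} The proof of Theorem \ref{upper} uses normality of $X$ only through \eqref{stein} and the inequality $\E\xi^4\le C(\E\xi^2)^2$ for linear functionals $\xi$ of $X$. So the theorem also holds for elliptical processes with finite fourth moments. For linear $g$, it holds for every process with a covariance as in Assumption \ref{a1} that satisfies this inequality.

\paragraph{Completely observed curves.} The barrier for $\kappa>2$ is not caused by sampling. Let $Y=X(\tau)+\varepsilon$ with an independent standard normal error, and suppose the curves are fully observed. The Kullback--Leibler divergence between the samples for $\tau$ and $\tau+h$ is $\frac n2\E(X(\tau+h)-X(\tau))^2$, which is $O(nh^\kb)$ by \eqref{incr} below. Hence, for $\kappa>2$, no estimator has a uniform rate faster than $n^{-1/2}$, whatever order of differences it uses.

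\section{Subsequent inference on the points of impact}\label{sec:inf}

Split a sample of $2n$ subjects into halves. Compute $\widehat\tau$ from the first half. With $\widehat F$ and $Z_{i1}$ computed from the second half, and $\delta\in\D$, define
$$\widetilde\tau_r=\widehat\tau_r-\delta\,\frac{\widehat F(\psi_{\delta,\widehat\tau_r})}{\widehat F(\varphi_{\delta,\widehat\tau_r})},\qquad
\widehat s_r=\frac{\delta\,\big(\sum_iY_i^2Z_{i1}(\psi_{\delta,\widehat\tau_r})^2\big)^{1/2}}{n\,|\widehat F(\varphi_{\delta,\widehat\tau_r})|}.$$

\begin{theorem}\label{clt}
Let $\kappa<2$. Fix $P\in\mathcal P$ with $\E Y^8<\infty$ and $\E(Y^2|X)\ge1/L$. Let $\delta=\delta_n\to0$ satisfy
$$n\delta^{2\kappa}/v(\delta)\to\infty,\qquad n\delta^{2\beta}/v(\delta)\to0,$$
and assume that $\delta\ge\rho$ or $\varsigma^2\ge c_1m^{-\kappa}$. Then $(\widetilde\tau_r-\tau_r)/\widehat s_r\to_dN(0,1)$ for each $r$. Moreover, $\widehat s_r$ is of exact order $s_n=\delta^{1-\kappa}(v(\delta)/n)^{1/2}$ in probability.
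\end{theorem}

So $\widetilde\tau_r\pm1.96\,\widehat s_r$ has asymptotic coverage $95\%$. The moment conditions hold, for instance, for binary outcomes coded as $\pm1$. If $1/2<\kappa<2$ and $n^{-1/\kappa}\ll\rho\ll n^{-1/(2\beta-\kappa)}$, the choice $\delta\in[\rho,2\rho)$ gives intervals whose length is of the minimax order $h^*$.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Blanchet, J., H.~Chen, Y.~Lu and L.~Ying (2023). When can regression-adjusted control variates help? Rare events, Sobolev embedding and minimax optimality. arXiv:2305.16527.
\item Cai, T.~T. and M.~Yuan (2011). Optimal estimation of the mean function based on discretely sampled functional data: Phase transition. \emph{Ann. Statist.} 39, 2330--2355.
\item Dachian, S., N.~Kordzakhia, Yu.~A.~Kutoyants and A.~Novikov (2018). Estimation of cusp location of stochastic processes: a survey. arXiv:1711.03740.
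\item Ferraty, F., P.~Hall and P.~Vieu (2010). Most-predictive design points for functional data predictors. \emph{Biometrika} 97, 807--824.
\item Goldenshluger, A., A.~Tsybakov and A.~Zeevi (2006). Optimal change-point estimation from indirect observations. \emph{Ann. Statist.} 34, 350--372.
\item Kassi, O. and V.~Patilea (2025). Optimal inference for the mean of random functions. arXiv:2504.11025.
\item Kneip, A., D.~Po{\ss} and P.~Sarda (2016). Functional linear regression with points of impact. \emph{Ann. Statist.} 44, 1--30.
\item Leluc, R., F.~Portier, J.~Segers and A.~Zhuman (2025). Speeding up Monte Carlo integration: Control neighbors for optimal convergence. arXiv:2305.06151.
\item Lindquist, M.~A. and I.~W.~McKeague (2009). Logistic regression with Brownian-like predictors. \emph{J. Amer. Statist. Assoc.} 104, 1575--1585.
\item McKeague, I.~W. and B.~Sen (2010). Fractals with point impact in functional linear regression. \emph{Ann. Statist.} 38, 2559--2586.
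\item Po{\ss}, D., D.~Liebl, A.~Kneip, H.~Eisenbarth, T.~D.~Wager and L.~Feldman Barrett (2020). Superconsistent estimation of points of impact in non-parametric regression with functional predictors. \emph{J. R. Stat. Soc. B} 82, 1115--1140. arXiv:1905.09021.
\item Yan, S. and F.~Yao (2026). Functional linear regression from sparse to dense designs: a pooling-ridge method and minimax optimality. arXiv:2608.25468.
\item Zhang, X. and J.-L.~Wang (2016). From sparse to dense functional data and beyond. \emph{Ann. Statist.} 44, 2281--2321.
\end{list}

\appendix

\section{Identifying points of impact}

Put $\alpha=\min(1,\beta-\kappa)$. Since $a(s,s)-a(s,t)-a(t,s)+a(t,t)=O(|s-t|^{\min(\beta,2)})$, Assumption \ref{a1} gives
\begin{equation}\label{incr}
\E(X(s)-X(t))^2\le C|s-t|^\kb .
\end{equation}

\begin{lemma}\label{kernel}
The kernel $K=K_{\delta,\eta,t}$ satisfies $\int K=1$, $\int K^2\le C/\eta$ and $\int|K|\le C$.
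\end{lemma}

\begin{proof}
The space $\mathcal V$ is finite-dimensional, contains the constants, and consists of real analytic functions. So it has a basis $p_j(y)=y^{k_j}(1+O(y))$ with $0=k_1<k_2<\cdots$. As $\theta\to0$, the functions $z\mapsto\theta^{-k_j}p_j(\theta z)$ converge to $z^{k_j}$ uniformly on $[-1,1]$. Their Gram matrix in $L^2[-1,1]$ is therefore continuous and positive definite on the compact range $0\le\theta\le1/4$. For $p=\sum_jb_j\theta^{-k_j}p_j$ this gives $p(0)^2=b_1^2\le C\theta^{-1}\int_{-\theta}^\theta p^2$. Take $p=K_\theta$ and use $K_\theta(0)=\int_{-\theta}^\theta K_\theta^2$ to get $\int_{-\theta}^\theta K_\theta^2\le C/\theta$. Rescaling and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

For $\chi\in\{\varphi,\psi\}$ and given $\delta,t$, let $R_\chi(u)=\int\chi_{\delta,t}(s)\sigma(s,u)ds$. By \eqref{stein},
$$F(\chi_{\delta,t})=\sum_l\vartheta_lR_\chi(\tau_l),\qquad G(\chi_{\delta,t},K)=\int KR_\chi .$$

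\begin{lemma}\label{means}
Let $\delta\le1/(8L)$, and let all test functions below be supported in $[0,1]$.
\begin{itemize}
\item[(a)] If $y=(u-t)/\delta$ satisfies $|y|\le1/4$, then
\begin{align*}
R_\varphi(u)&=c(t,t)\delta^\kappa\big(1+O(|y|+\delta^\alpha)\big),& R_\varphi'(u)&=O(\delta^{\kappa-1}),\\
R_\psi'(u)&=-c(t,t)\delta^{\kappa-1}\big(1+O(|y|+\delta^\alpha)\big),& R_\psi(t)&=O(\delta^\beta).
\end{align*}
Also, $R_\chi(u)$ differs by $O(\delta^\kappa|y|^\beta)$ from its Taylor polynomial at $t$ of degree $\lceil\beta\rceil-1$.
\item[(b)] If $|u-t|\ge2\delta$, then $R_\chi(u)=O(\delta^\beta|u-t|^{\kappa-\beta})$. If $|u-t|\ge1/(4L)$, then also $R_\chi'(u)=O(\delta^{\beta-1})$.
\item[(c)] If $\eta\le\delta/4$, and $t'=t$ or $|t'-t|\ge1/(2L)$, then $\int K_{\delta,\eta,t'}R_\chi=R_\chi(t')+O(\eta^\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $R_\chi=R^a+R^c$ according to the two parts of $\sigma$. The function $R^a$ has bounded $C^\beta$ norm. The vanishing moments of $\chi$, applied to $a(\cdot,u)\in C^\beta$ and $\partial_2a(\cdot,u)\in C^{\beta-1}$, give $R^a=O(\delta^\beta)$ and $(R^a)'=O(\delta^{\beta-1})$. The other part is
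$$R^c(t+\delta y)=\delta^\kappa\int\chi(x)\,c(t+\delta x,t+\delta y)\,|x-y|^\kappa dx .$$

(a) Here $|x-y|\ge1/4$, so the integral has bounded $C^\beta$ norm in $y$. Replacing $c$ by $c(t,t)$ changes the integral and its derivative by $O(\delta)$. Then setting $y=0$ changes them by $O(|y|)$. The normalizations of $\varphi$ and $\psi$ now give all claims except that on $R_\psi(t)$. For this, expand $c(\cdot,t)$ at $t$ and use $\int\psi(x)x^k|x|^\kappa dx=0$.

(b) Let $w=|u-t|$. The function $x\mapsto w^\kappa c(u+wx,u)|x|^\kappa$ has $C^\beta$ norm $O(w^\kappa)$ on $1/2\le|x|\le3/2$. The vanishing moments give $R^c(u)=O(w^\kappa(\delta/w)^\beta)$. On $\{|s-u|\ge1/(8L)\}$ the whole of $\sigma$ has bounded $C^\beta$ norm. So for $|u-t|\ge1/(4L)$, everything said about $R^a$ holds for $R_\chi$.

(c) The kernel reproduces polynomials of degree less than $\beta$ and has bounded $L^1$ norm. This settles the case $|t'-t|\ge1/(2L)$, and the part $R^a$ when $t'=t$. It remains to show that $R^c(t+\delta y)$ equals an element of $\mathcal V$ plus $O(|\delta y|^\beta)$. Taylor expansion in the second argument, and then in the first, gives
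$$c(t+\delta x,t+\delta y)=\sum_{k<\beta}\big(p_k(x)+r_k(x)\big)(\delta y)^k+O(|\delta y|^\beta),$$
where $p_k$ is a polynomial of degree less than $\beta-k$ and $|r_k|\le C\delta^{\beta-k}$. The $p_k$ contribute an element of $\mathcal V$. Each derivative of $y\mapsto\int\chi(x)r_k(x)|x-y|^\kappa dx$ is $O(\delta^{\beta-k})$. So this function is a polynomial of degree less than $\beta-k$ plus $O(|\delta y|^{\beta-k})$. Multiplying by $(\delta y)^k$ proves the claim.
\end{proof}

\section{Estimating points of impact}

\begin{lemma}\label{scale}
For $h\le H$ in $\D$, we have $I(h)\le C(h/H)^\kb I(H)$. The same holds for $I^\circ$.
\end{lemma}

\begin{proof}
The factor $q_\delta$ is nondecreasing in $h$. So the terms with $\delta\ge H$ sum to at most $(h/H)^2I(H)$. For $\delta<H$ we have $v(\delta)\ge(\delta/H)^\kappa v(H)$. The remaining terms therefore sum to at most
$$\frac{nH^\kappa h^2}{v(H)}\sum_{h\le\delta<H}\delta^{\kappa-2}\le C\Big(\frac hH\Big)^\kb\frac{nH^{2\kappa}}{v(H)} .$$
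The last fraction is the term $\delta=H$ of $I(H)$, since that scale is exposed.
\end{proof}

We now drop the subject index, and $\|\cdot\|_p$ denotes the $L^p$ norm of a random variable. Let $\G$ be generated by $X$, $Y$ and the measurements in $J_0$. Write $Z_k(p)=\int pX+N_k(p)$. Given $\G$, the linear maps $N_1$ and $N_2$ are independent and centered, and
\begin{equation}\label{condvar}
\E(N_k(p)^2|\G)\le\int p^2Q,\qquad Q(s)=\frac5m\big((X-\widetilde X)^2(s)+\varsigma^2\big).
\end{equation}
For $m\ge3$, the distance from $s$ to the nearest time in $J_0$ has $k$th moment $O(m^{-k})$ for each fixed $k>0$. With \eqref{incr}, this gives $\|Q(s)\|_2\le C\nu$ for all $s$. For $m\le2$ the same bound holds because $\nu\asymp1$.

\begin{lemma}\label{var}
Fix $\chi\in\{\varphi,\psi\}$, points $t,t'$, and finitely many scales $\delta\le1/(8L)$ in $\D$, with weights $w_\delta$ and bandwidths $\eta(\delta)\le\delta/4$. Suppose that $\chi_\delta=\chi_{\delta,t}$ and $K_\delta=K_{\delta,\eta(\delta),t'}$ are supported in $[0,1]$. Then
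\begin{align*}
n\V\Big(\sum w_\delta\widehat F(\chi_\delta)\Big)&\le C\sum w_\delta^2v(\delta),\\
n\V\Big(\sum w_\delta\widehat G(\chi_\delta,K_\delta)\Big)&\le C\sum w_\delta^2v(\delta)\big(1+\nu/\eta(\delta)\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\xi_\delta=\int\chi_\delta X$. The vanishing moments give $\E\xi_\delta^2\le C\delta^\kappa$. For $\delta'\le\delta/4$, the last claim of Lemma \ref{means}(a) gives
$$|\E\xi_\delta\xi_{\delta'}|\le C\delta^\kappa(\delta'/\delta)^\beta=C(\delta\delta')^{\kappa/2}(\delta'/\delta)^{\beta-\kappa/2}.$$
The last factor decays geometrically. Hence, for all real $b_\delta$,
\begin{equation}\label{bessel}
\Big\|\sum b_\delta\xi_\delta\Big\|_4^2\le C\Big\|\sum b_\delta\xi_\delta\Big\|_2^2\le C\sum b_\delta^2\delta^\kappa .
\end{equation}
By \eqref{condvar}, $\E(Y^2Z_1(p)^2)\le\|Y\|_4^2\big(\|\int pX\|_4^2+C\nu\int p^2\big)$. Take $p=\sum w_\delta\chi_\delta$. The $\chi_\delta$ have disjoint supports, so the first claim follows.

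For the second, let $\zeta_\delta=\int K_\delta X$ and decompose
$$\sum w_\delta Z_1(\chi_\delta)Z_2(K_\delta)=N_1\Big(\sum w_\delta Z_2(K_\delta)\chi_\delta\Big)+N_2\Big(\sum w_\delta\xi_\delta K_\delta\Big)+\sum w_\delta\xi_\delta\zeta_\delta .$$
Lemma \ref{kernel} gives $\|\E(Z_2(K_\delta)^2|\G)\|_2\le C(1+\nu/\eta(\delta))$. Condition on $\G$ and on the measurements in $J_2$, and use the disjoint supports. The first term then has second moment at most
$$\sum w_\delta^2\int\chi_\delta^2(s)\,\E\big(Z_2(K_\delta)^2Q(s)\big)ds\le C\sum w_\delta^2\frac\nu\delta\Big(1+\frac\nu{\eta(\delta)}\Big).$$
By \eqref{condvar}, and \eqref{bessel} for each $u$, the second term has second moment at most
$$C\nu\int\Big\|\sum w_\delta K_\delta(u)\xi_\delta\Big\|_4^2du\le C\sum w_\delta^2\delta^\kappa\frac{\nu}{\eta(\delta)} .$$
Finally, $\|\zeta_\delta-X(t')\|_4\le C\delta^{\kb/2}$ by \eqref{incr} and Lemma \ref{kernel}. So the $L^2$ norm of the third term is at most
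$$\Big\|\sum w_\delta\xi_\delta\Big\|_4\|X(t')\|_4+C\sum|w_\delta|\delta^{\kappa/2}\delta^{\kb/2}\le C\Big(\sum w_\delta^2\delta^\kappa\Big)^{1/2}.\qedhere$$
\end{proof}

\begin{proposition}\label{test}
Let $\gamma$, and then $h_0$, be sufficiently small. Let $h\le h_0$, and let $t$ be nonrandom with $\max_l|t_l-\tau_l|\le h$ and $|t_r-\tau_r|\ge h/4$. With probability at least $1-C/I(h)$, the statistic $D_r(h,t)$ has the sign of
$$\mu=\vartheta_r\,c(t_r,t_r)\,(t_r-\tau_r)/h .$$
\end{proposition}

\begin{proof}
In this proof, constants that depend on $\gamma$ are written $C_\gamma$. Take $\gamma\le1/(8L)$. Take $h_0\le\gamma^2$ so small that $h/\gamma\le\gamma\delta_h$ and $\delta_h<\gamma$ for $h\le h_0$. Then all scales in $\mathcal E\cup\mathcal M$ satisfy $\delta\le\gamma$ and $h/\delta\le\gamma$. The sets $\mathcal E$ and $\mathcal M$ omit only boundedly many nonzero terms of the exposed and the masked range. Within each range, neighbouring terms $i_\delta$ are comparable. Hence
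$$I':=\sum_{\delta\in\mathcal E\cup\mathcal M}i_\delta\ge I(h)/C_\gamma .$$

\emph{Means.} For $\delta\in\mathcal E$ we have $\delta^\beta\le\gamma A_\delta$. Lemma \ref{means}(a,b) gives
\begin{equation}\label{m1}
F(\psi_{\delta,t_r})=\vartheta_r\big(R_\psi(\tau_r)-R_\psi(t_r)\big)+O(\delta^\beta)=A_\delta\big(\mu+O(\gamma^\alpha)\big).
\end{equation}
For $\delta\in\mathcal M$, Lemma \ref{means}(c) and then (a,b) give
\begin{equation}\label{m2}
\begin{split}
F(\psi_{\delta,t_r})-\sum_l\vartheta_lG(\psi_{\delta,t_r},K_{\delta l})&=\sum_l\vartheta_l\big(R_\psi(\tau_l)-R_\psi(t_l)\big)+O(\gamma^\beta A_\delta)\\
&=A_\delta\big(\mu+O(\gamma^\alpha)\big),
\end{split}
\end{equation}
because each $l\ne r$ contributes $O(h\delta^{\beta-1})=O(A_\delta\delta^{\beta-\kappa})$.

\emph{The coefficients.} Let $\delta\in\mathcal M$. Let $e_\delta$ be the largest absolute error among the statistics $\widehat F(\chi_{\delta,t_k})$ and $\widehat G(\chi_{\delta,t_k},K_{\delta l})$, over $\chi,k,l$. Lemma \ref{var} gives $\E e_\delta^2\le C_\gamma A_\delta^2/i_\delta$. Let $\mathbf F$ be the vector with entries $F(\varphi_{\delta,t_k})$, and $\mathbf G$ the matrix with entries $G(\varphi_{\delta,t_k},K_{\delta l})$. As in \eqref{m2}, $|\mathbf F-\mathbf G\vartheta|_\infty\le CA_\delta$. By Lemma \ref{means}, $\delta^{-\kappa}\mathbf G$ differs by $O(\gamma^\alpha)$ from the diagonal matrix with entries $c(t_k,t_k)$. Both $\vartheta$ and $\widehat\vartheta_\delta$ are bounded, so the definition of $\widehat\vartheta_\delta$ gives $|\mathbf F-\mathbf G\widehat\vartheta_\delta|_\infty\le C(A_\delta+e_\delta)$. For small $\gamma$ it follows that
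$$|\widehat\vartheta_\delta-\vartheta|_\infty\le C\delta^{-\kappa}(A_\delta+e_\delta).$$
Also $A_\delta<\delta^\beta$, and hence $|\widehat G(\psi_{\delta,t_r},K_{\delta l})|\le C\delta^\beta+e_\delta$ by Lemma \ref{means}. Therefore
\begin{equation}\label{m3}
\Big|\sum_l(\widehat\vartheta_{\delta l}-\vartheta_l)\widehat G(\psi_{\delta,t_r},K_{\delta l})\Big|\le C\big(\gamma^\alpha A_\delta+\delta^{\beta-\kappa}e_\delta+\delta^{-\kappa}e_\delta^2\big).
\end{equation}

\emph{Conclusion.} Let $\Lambda_0$ be $D_r(h,t)$, with $\vartheta$ in place of each $\widehat\vartheta_\delta$, minus its mean. Put
$$\Lambda_1=\sum_{\delta\in\mathcal M}\frac{i_\delta}{A_\delta}\delta^{\beta-\kappa}e_\delta,\qquad \Lambda_2=\sum_{\delta\in\mathcal M}\frac{i_\delta}{A_\delta}\delta^{-\kappa}e_\delta^2 .$$
By \eqref{m1}--\eqref{m3},
$$D_r(h,t)=I'\big(\mu+O(\gamma^\alpha)\big)+\Lambda_0+O(\Lambda_1+\Lambda_2).$$
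Lemma \ref{var} gives $\E\Lambda_0^2\le C_\gamma I'$. Moreover,
$$\|\Lambda_1\|_2\le C_\gamma\sum_{\delta\in\mathcal M} i_\delta^{1/2}\delta^{\beta-\kappa}\le C_\gamma\sqrt{I'},\qquad \E\Lambda_2\le C_\gamma\sum_{\delta\ge h} h/\delta\le C_\gamma .$$
Since $|\mu|\ge1/(4L^2)$, we can fix $\gamma$ so that the $O(\gamma^\alpha)$ term is at most $|\mu|/2$. The inequalities of Chebyshev and Markov then bound the probability of a wrong sign by $C_\gamma/I'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{upper}]
\emph{Detection.} If $\gamma$ is small, $\delta\le\gamma$ and $|t-\tau_r|\le\gamma\delta$, then Lemma \ref{means} shows that $F(\varphi_{\delta,t})$ has the sign of $\vartheta_rc(\tau_r,\tau_r)$ and modulus at least $\delta^\kappa/(2L^2)$. Fix such a $\gamma$, and $h_0$, as in Proposition \ref{test}. By Lemma \ref{means}(b), we can choose $\delta_0\le h_0/4$ so that $|F(\varphi_{\delta_0,t})|\le\delta_0^\kappa/(8L^2)$ whenever $\min_r|t-\tau_r|\ge h_0/2$.

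Consider the statistics of step 1, and the $\widehat F(\varphi_{\gamma,t})$ with $t\in(h_0/4)\mathbb Z$ within $h_0$ of some $\tau_r$. There are boundedly many, and each has variance $O(1/n)$. Outside an event of probability $C/n$, all their errors are below $\delta_0^\kappa/(8L^2)$. Then each $\tau_r$ has a retained point within $\gamma\delta_0$, and each retained point is within $h_0/2$ of some $\tau_r$. So $\widehat S=S$, the initial values satisfy $|t_r-\tau_r|\le h_0$, and $z_r=\sgn(\vartheta_rc(\tau_r,\tau_r))$. Note that $c(t,t)$ has constant sign.

\emph{Refinement.} Call level $h$ \emph{good} if $D_r(h,t)$ has the sign stated in Proposition \ref{test} for all $r$ and all $t\in((h/4)\mathbb Z)^S$ to which that proposition applies. There are at most $9^S$ such vectors, and $S\le L$. So a level is good with probability at least $1-C/I(h)$.

During level $h$ the iterates lie in $(h/4)\mathbb Z$. Suppose that all errors are at most $h$ at the start of a good level. An update reduces an error of at least $h/4$ by $h/4$, and it leaves a smaller error below $h/2$. After two updates, all errors are at most $h/2$.

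We may assume $\lambda\ge2$ and $\lambda h^*<1$. Choose $H\in\D$ with $\lambda h^*/4<H\le\lambda h^*/2$, so that $H\ge h^*$. Suppose detection succeeds and all levels $h>H$ are good. Then the errors after these levels are at most $H$, and all later moves add up to at most $H$. So $\ell(\widehat\tau,\tau)\le\lambda h^*$. By Lemma \ref{scale}, $I(h)\gtrsim(h/h^*)^\kb$ for $h\ge h^*$. In particular, $n=I(1)\gtrsim\lambda^\kb$. The failure probability is thus at most
$$\frac Cn+C\sum_{h>H}(h^*/h)^\kb\le C\lambda^{-\kb}.$$
If $\sigma$ is known, only $\widehat F$ has a stochastic error, and the whole argument applies with $q_\delta\equiv1$.
\end{proof}

\section{Lower bounds}

\subsection{A stationary process and two norm bounds}

The Mat\'ern function $|u|^{\kappa/2}\mathrm K_{\kappa/2}(|u|)$ has Fourier transform proportional to $(1+\omega^2)^{-(1+\kappa)/2}$. Multiply it by $p*p$, where $p\ge0$ is smooth, even, nonzero and supported in $[-1/40,1/40]$. Normalize the product to obtain a covariance function $k$ with $k(0)=1$. Since $\kappa/2$ is not an integer, the series expansion of the Bessel function $\mathrm K_{\kappa/2}$ shows that
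$$k(u)=a_0(u)+c_0(u)|u|^\kappa ,$$
where $a_0,c_0$ are smooth, even and supported in $[-1/20,1/20]$, and $c_0(0)\ne0$. The Fourier transform $\widehat k$ is a convolution with $\widehat p^{\,2}\ge0$, so $\widehat k(\omega)\gtrsim\langle\omega\rangle^{-1-\kappa}$, where $\langle\omega\rangle=1+|\omega|$.

For a function $p$, let $\|p\|_k^2=(2\pi)^{-1}\int|\widehat p|^2/\widehat k$. Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{rk}
\Big(\sum_jb_jp(t_j)\Big)^2\le\|p\|_k^2\sum_{j,l}b_jb_lk(t_j-t_l).
\end{equation}
For the times $T=(T_1,\dots,T_m)$ of one subject, put $\Sigma=(k(T_j-T_l))_{j,l}+\varsigma^2\mathrm{Id}$, which is almost surely invertible. Let $\|p\|_T^2=p(T)^\top\Sigma^{-1}p(T)$. Then $\|p\|_T\le\|p\|_k$ by \eqref{rk}, and $\|p\|_T^2\le\varsigma^{-2}\sum_jp(T_j)^2$.

Let $\tau=1/3$ and $\tau'=2/3$. Fix a smooth even $\Theta$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. An \emph{atom} at $\tau$, of scale $\delta\in(0,1]$ and amplitude $A$, is a continuous function supported in $\{|s-\tau|\le\min(4\delta,1/10)\}$ whose Fourier transform is bounded by $CA\delta(1+\delta|\omega|)^{-1-\kappa}$. Such a function is bounded by $CA$. A \emph{family} is either a single atom, or a set of atoms $d_\delta$ with distinct scales in $\D$, boundedly many of which are nonzero at any point.

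\begin{lemma}\label{atoms}
A family with amplitudes $A_\delta$ satisfies $\|\sum b_\delta d_\delta\|_k^2\le C\sum b_\delta^2A_\delta^2\delta^{-\kappa}$ for all real $b_\delta$.
\end{lemma}

\begin{proof}
With $z(x)=x^{1+\kappa/2}(1+x)^{-1-\kappa}$, the left side is at most
$$C\int\Big(\sum|b_\delta|A_\delta\delta^{-\kappa/2}z(\delta\langle\omega\rangle)\Big)^2\frac{d\omega}{\langle\omega\rangle}.$$
Both $\sum_\delta z(\delta\langle\omega\rangle)$ and $\int z(\delta\langle\omega\rangle)\,d\omega/\langle\omega\rangle$ are bounded. Apply the Cauchy--Schwarz inequality to the sum.
\end{proof}

Let $n_\delta$ be the number of times $T_j$ within $\min(4\delta,1/10)$ of $\tau$. Let $D$ be the minimum of $1/6$ and the distance from $\tau$ to the second nearest time, with $D=1/6$ if $m=1$. We use two sets of weights:
\begin{align}
\Omega_\delta&=\delta^{-\kappa}1\{\delta\ge\rho\}+\varsigma^{-2}n_\delta1\{\delta<\rho\},\label{w1}\\
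\Omega_\delta&=1\{n_\delta\ge1\}\max(D,\delta)^{-\kappa}.\label{w2}
\end{align}

\begin{lemma}\label{weights}
For either choice, every family satisfies, for all real $b_\delta$,
$$\Big\|\sum b_\delta d_\delta\Big\|_T^2\le C\sum b_\delta^2A_\delta^2\Omega_\delta .$$
If $\varsigma^2\ge c_1m^{-\kb}$, the weights \eqref{w1} satisfy $\E\Omega_\delta\le C/v(\delta)$. For $0<w<1$ with $w\le\kappa$, the weights \eqref{w2} satisfy
\begin{equation}\label{ew}
\E\Omega_\delta\le C\delta^{-\kappa}\min\Big\{1,\frac{(m\delta)^{1+w}}{1-w}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{w1}, apply Lemma \ref{atoms} to the scales $\delta\ge\rho$. For the other scales use $\|p\|_T^2\le\varsigma^{-2}\sum p(T_j)^2$ and the bounded overlap. The expectation bound follows from $\E n_\delta\le8m\delta$ and $m/\varsigma^2\le C/\nu$.

For \eqref{w2}, discard the atoms with $n_\delta=0$, which vanish at all the times. Apply Lemma \ref{atoms} to those with $8\delta>D$. The sum $p$ of the remaining terms is supported in $\{|s-\tau|\le D/2\}$. At every $T_j$ it therefore agrees with $p(T_*)\Theta((\cdot-\tau)/D)$, where $T_*$ is the time nearest to $\tau$. The proof of Lemma \ref{atoms} gives $\|\Theta((\cdot-\tau)/D)\|_k^2\le CD^{-\kappa}$. So $\|p\|_T^2\le CD^{-\kappa}p(T_*)^2$, and the bounded overlap gives the claim.

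Finally, let $D_j$ be the minimum of $1/6$ and the distance from $\tau$ to the nearest time other than $T_j$. It is independent of $T_j$, and $P(D_j\le x)\le6mx$. Hence $\E D_j^{-w}\le Cm^w/(1-w)$. Now \eqref{ew} follows from $\Omega_\delta\le\delta^{-\kappa}$ and $\Omega_\delta\le\delta^{w-\kappa}\sum_j1\{|T_j-\tau|\le4\delta\}D_j^{-w}$.
\end{proof}

Let $\Omega'_\eta$ be the same weights with $\tau'$ in place of $\tau$. The weight $\Omega_\delta$ depends only on the times in $[0,1/2)$, and $\Omega'_\eta$ only on the others. Neither decreases when a time is added. Given the number of times in $[0,1/2)$, the two are independent. One conditional mean is nondecreasing in this number and the other is nonincreasing. Hence
\begin{equation}\label{neg}
\E(\Omega_\delta\Omega'_\eta)\le\E\Omega_\delta\,\E\Omega'_\eta .
\end{equation}

\subsection{Proof of Theorem \ref{lower}}

Let $h\in\D$ be smaller than a constant depending on $\kappa$ and $\beta$. For parts (ii) and (iii), put $\theta=a_0(h)=1+O(h^2)$ and $\mathcal C=\{\delta:q_\delta<1\}$. For part (i), put $\theta=1$ and $\mathcal C=\emptyset$. Scales in $\mathcal C$ are masked, so they exceed $8h$.

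\paragraph{Step 1: decomposing a shift.} Write $u=s-\tau$ and $d(s)=k(u-h)-\theta k(u)$. Let $d=d^a+d^c$ be the parts coming from $a_0$ and from $c_0|\cdot|^\kappa$. Define
$$d_h=d^c\,\Theta\big(u/(4h)\big),\qquad d_\delta=d^c\,\big(\Theta(u/\delta)-\Theta(2u/\delta)\big)+d^a1\{\delta=1\}\quad(8h\le\delta\le1).$$
These functions sum to $d$ and have bounded overlap. For $\delta\ge8h$, the mean value theorem gives
\begin{equation}\label{der}
|d_\delta^{(j)}|\le C_jA_\delta\delta^{-j}\qquad\text{for all }j\ge0 .
\end{equation}
Further, $d_h(\tau+hx)=h^\kappa\big(p_1(x)|x-1|^\kappa-p_2(x)|x|^\kappa\big)$, where $p_1,p_2$ are supported in $[-4,4]$ and their derivatives are bounded uniformly in $h$. A smooth compactly supported function times $|x|^\kappa$ has Fourier transform $O(\langle\omega\rangle^{-1-\kappa})$. So the $d_\delta$ form a family with amplitudes $A_\delta=h\delta^{\kappa-1}$. The choice of $\theta$ ensures that $d_\delta(\tau)=0$ for $\delta\in\mathcal C$.

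\paragraph{Step 2: hiding the scales in $\mathcal C$.} Let $\Theta_\delta(t)=\Theta(10(t-\tau')/\eta_\delta)$. This is an atom at $\tau'$ of scale $\eta_\delta$ and amplitude $1$. Put
$$B(s,t)=\sum_{\delta\in\mathcal C}d_\delta(s)\Theta_\delta(t),\qquad \sigma_1(s,t)=k(s-t)+B(s,t)+B(t,s).$$
We have $\eta_\delta<\delta$ and $A_\delta=\eta_\delta^\beta$. By \eqref{der}, the derivatives of order $j$ of each summand of $B$ are $O(\eta_\delta^{\beta-j})$. So each summand has bounded $C^\beta$ norm, and by the bounded overlap so has $B$. The bound does not depend on $L$. Moreover, $A_\delta\le h^{\min(\kappa,1)}$ and $|\mathcal C|\le\log_2(1/h)$, so
$$\sum_{\delta\in\mathcal C}\|d_\delta\|_k\|\Theta_\delta\|_k\le C\sum_{\delta\in\mathcal C}\eta_\delta^{\beta-\kappa}\le\frac14$$
for small $h$. By \eqref{rk}, $\sigma_1$ is positive semidefinite. Consider two Gaussian models with errors independent of $X$:
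\begin{align*}
P_0:&\quad\text{covariance }k(s-t),&Y&=X(\tau+h)+X(\tau')+\varepsilon,&\V\varepsilon&=1,\\
P_1:&\quad\text{covariance }\sigma_1(s,t),&Y&=\theta X(\tau)+X(\tau')+\varepsilon,&\V\varepsilon&=2-\theta^2 .
\end{align*}
Both belong to $\mathcal P$ if $L$ is large. In part (i) they share $S$, $g$ and $\sigma$.

The kernel $B(s,t)+B(t,s)$ vanishes when $s=t$ and when $t=\tau$. At $t=\tau'$ it equals $\sum_{\delta\in\mathcal C}d_\delta(s)$. Hence $\V Y=3$ in both models, and the two functions $\E(X(s)Y)$ differ by
$$d_{\rm res}=\sum_{\delta\notin\mathcal C}d_\delta .$$

\paragraph{Step 3: the Hellinger distance.} Given $T$, the vector $(W_1,\dots,W_m,Y)$ is centered Gaussian, with covariance $\Gamma_0$ or $\Gamma_1$. Simultaneous diagonalization bounds the squared Hellinger distance by $C\|\Gamma_0^{-1/2}(\Gamma_1-\Gamma_0)\Gamma_0^{-1/2}\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. Under $P_0$, the conditional variance $V$ of $b^\top W+b_0Y$ is at least $b_0^2$, because of $\varepsilon$. Also $b^\top\Sigma b\le2V+6b_0^2$. So $\Gamma_0\succeq\frac19\,\mathrm{diag}(\Sigma,1)$. With $B_T=(B(T_j,T_l))_{j,l}$, the squared Hellinger distance $\mathsf H^2$ for one subject therefore satisfies
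$$\mathsf H^2\le C\,\E\|d_{\rm res}\|_T^2+C\,\E\|\Sigma^{-1/2}B_T\Sigma^{-1/2}\|_F^2 .$$
If $m=1$, then $B_T=0$. In general, the $j$th column of the last matrix is $\Sigma^{-1/2}\sum_{\delta\in\mathcal C}b_{\delta j}d_\delta(T)$, where $(b_{\delta j})_j=\Sigma^{-1/2}\Theta_\delta(T)$. Apply Lemma \ref{weights} to each column, and then to each $\Theta_\delta$:
$$\|\Sigma^{-1/2}B_T\Sigma^{-1/2}\|_F^2\le C\sum_{\delta\in\mathcal C}A_\delta^2\Omega_\delta\|\Theta_\delta\|_T^2\le C\sum_{\delta\in\mathcal C}A_\delta^2\Omega_\delta\Omega'_{\eta_\delta}.$$
With \eqref{neg} we obtain
\begin{equation}\label{hell}
\mathsf H^2\le C\sum_{\delta\notin\mathcal C,\ \delta\ge h}A_\delta^2\,\E\Omega_\delta+C\,1\{m\ge2\}\sum_{\delta\in\mathcal C}A_\delta^2\,\E\Omega_\delta\,\E\Omega'_{\eta_\delta}.
\end{equation}

\paragraph{Step 4: conclusion.} If $\varsigma^2\ge c_1m^{-\kb}$, use the weights \eqref{w1}. Here we may assume $c_1\le1$, and we take $c_1=1$ when none is given. Otherwise $\nu=m^{-1-\kb}$, and we use the weights \eqref{w2}.

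(ii) We have $\E\Omega_\delta\le C/v(\delta)$. For the weights \eqref{w2} this is \eqref{ew} with $w=\kappa<1$. Likewise $\E\Omega'_\eta\le C/v(\eta)\le C\eta/\nu$. So \eqref{hell} gives $n\mathsf H^2\le CI(h)$.

(i) In the cases just treated, the same bounds give $n\mathsf H^2\le CI^\circ(h)$. There remain the weights \eqref{w2} with $\kappa\ge1$. If $\kappa>2$, then $\mathsf H^2\le C\sum h^2\delta^{\kappa-2}\le Ch^2$, and $nh^2$ is a term of $I^\circ(h)$. If $1\le\kappa<2$, then $\rho=1/m$, and $\E\Omega_\delta\le C/v(\delta)$ for $\delta\ge1/m$. Smaller scales occur only if $h<1/m$. By \eqref{ew} with $w=1/2$, they contribute at most
$$C\sum_{\delta<1/m}h^2\delta^{\kappa-2}(m\delta)^{3/2}\le Ch^2m^{2-\kappa}.$$
This is of the order of the term $\delta\in[1/m,2/m)$ of $I^\circ(h)/n$. So $n\mathsf H^2\le CI^\circ(h)$ in all cases.

(iii) Only the weights \eqref{w2} need attention. Use \eqref{ew} with $1-w=1/\log(e/h)$. All scales $\delta$ and $\eta_\delta$ are at least $h$, and $h^{w-1}\le e$. So each expectation in \eqref{hell} exceeds its bound in (ii) by at most a factor $C\log(e/h)$. Thus $n\mathsf H^2\le C\log^2(e/h)I(h)$.

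No estimate has loss below $h/2$ under both models. So one of the two probabilities of $\{\ell\ge h/2\}$ is at least $1/2-C(n\mathsf H^2)^{1/2}$. Since $I(h^*/2)<1$, Lemma \ref{scale} gives $I(h)\le C(h/h^*)^\kb$ for $h<h^*$, and likewise for $I^\circ$ and $h^\circ$. Take $h$ to be a sufficiently small multiple of $h^\circ$ in (i), of $h^*$ in (ii), and of $h^*/\log^2(en)$ in (iii). In (iii) we also use $h^*\gtrsim1/n$ to bound $\log(e/h)$. \qed

\section{Explicit rates}

\begin{proof}[\bf Proof of Proposition \ref{rates}]
For real $\delta>0$, put
$$P_\delta=\frac{nA_\delta^2}{v(\delta)}=nh^2\min\Big(\frac{\delta^{2\kappa-1}}\nu,\ \delta^{\kappa-2}\Big),\qquad P'_\delta=P_\delta\frac{\eta_\delta}\nu .$$
We use two elementary facts. First, a dyadic sum is comparable to its largest term if the terms follow power laws with nonzero exponents on boundedly many ranges. Second, for functions built from positive powers of $h$, call the point where the function equals $1$ its root. Up to constants, the root of a minimum is the sum of the roots, and the root of a sum is their minimum.

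\emph{Known covariance.} For $\kappa<1/2$ we have $I^\circ\asymp P_h=n\min(h^{2\kappa+1}/\nu,h^\kappa)$. For $\kappa=1/2$, $I^\circ\asymp nh^{1/2}$ if $h\ge\rho$, and $I^\circ\asymp nh^2\nu^{-1}\log(e\rho/h)$ otherwise. For $1/2<\kappa<2$, $I^\circ\asymp P_{\max(h,\rho)}=n\min(h^\kappa,h^2\rho^{\kappa-2})$. For $\kappa>2$, $I^\circ\asymp P_1=nh^2$. Solving gives $h^\circ$.

\emph{The case $\kappa\le1/2$.} Here $P_\delta$ is nonincreasing in $\delta$. The exposed scales are the smallest ones, and they make up at least a fixed fraction of all scales. So $I\asymp I^\circ$, and $h^*\asymp h^\circ$ by Lemma \ref{scale}.

\emph{The case $\kappa>1/2$.} We have $I\asymp I_1+1\{m\ge2\}I_2$, where
$$I_1=\sum_{h\le\delta\le\delta_h}P_\delta,\qquad I_2=\sum_{h\le\delta\le1}\min(P_\delta,P'_\delta).$$
Always $I_1\lesssim\min(I^\circ,n\delta_h^{2\beta+1}/\nu)$. Distinguishing $\delta_h\le\rho$ from $\delta_h>\rho$ shows that this is sharp when $\kappa<2$ or $\nu=1$. The root of the right side is of order $h^\circ+\hl$. This settles $m=1$, where $\nu=1$.

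The exponent of $\delta$ in $P'_\delta$ has the sign of $\kappa-\kappa_1$ for $\delta<\rho$, and the sign of $\kappa-\kappa_2$ for $\delta>\rho$. For $\kappa\ne1$, define $\delta_\times$ by $h\delta_\times^{\kappa-1}=\nu^\beta$, so that $P$ and $P'$ cross there.
\begin{itemize}
\item $\kappa>2$. Both sequences increase, so $I_2\asymp\min(nh^2,nh^{2+1/\beta}/\nu)\gtrsim I_1$. Also $\hc\le\hl$.
\item $\kappa_1<\kappa<\kappa_2$. Both sequences peak at $\max(h,\rho)$. If $h\ge\rho$, then $\eta_h\ge h\ge\nu$, so $P_h\le P_h'\le P'_\rho$. Hence $I_2\asymp\min(I^\circ,P'_\rho)$ for all $h$. The root of $P'_\rho$ is $\hc$.
\item $\kappa_2<\kappa<2$. The largest term of $I_2$ is at the point of $[\max(h,\rho),1]$ nearest to $\delta_\times$. So $I_2\asymp\min(I^\circ,N\delta_\times^{-\kappa},P_1')$. The last two roots are the two terms of $\hc$.
\item $1/2<\kappa<\kappa_1$. If $\delta_\times\ge h$, the largest term of $I_2$ is at $\min(\delta_\times,\max(h,\rho))$, so $I_2\asymp\min(I^\circ,N\delta_\times/\nu)$. If $\delta_\times<h$, both sides of this relation are $\lesssim P_h\le I_1$. The root of $N\delta_\times/\nu$ is $\hc$.
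\end{itemize}
In each case $h^*\asymp h^\circ+\min(\hl,\hc)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
(i) Here $\nu\asymp1/m$. The cases $\kappa\le1/2$ and $\kappa>2$ follow from the formula for $h^\circ$. Let $1/2<\kappa<2$, and write $\gamma^*=\min(\gamma_1,\gamma_2,\gamma_3)$ in the order displayed. We have $h^\circ=o(n^{-1/2})$ if and only if $m\to\infty$, and $\hl=o(n^{-1/2})$ if and only if $m\gg n^{\gamma_1}$.

If $\kappa_1<\kappa<\kappa_2$, then $\gamma_2<\gamma_3$ and $\sqrt n\,\hc=(n\rho^{2(3\beta+1-\kappa)})^{1/(4\beta+2)}$. This tends to zero if and only if $m\gg n^{\gamma_2}$. If $\kappa>\kappa_2$, then $\gamma_3<\gamma_2$ and $\sqrt n\,\hc=N^{1/(4\beta+2)}+N^{1/\kappa-1/2}$. This tends to zero if and only if $m\gg n^{\gamma_3}$. If $\kappa<\kappa_1$, then $\gamma_1<\min(\gamma_2,\gamma_3)$. In this case $\hc<\hl$ requires $N<1$, which already implies $m\gtrsim n^{\gamma_3}\gg n^{\gamma_1}$.

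(ii) The condition is equivalent to $\rho\lesssim n^{-1/\kappa}$. It is necessary by Theorem \ref{lower}(i) and the formula for $h^\circ$. It is sufficient because $I(h)\ge nh^\kappa$ for $h\ge\rho$.

(iii) We may assume $n\ge2$, so that $m\ge2$. At $h=h^\circ$ the largest term $P_\delta$ is $\gtrsim1$, so $A_\delta^2\gtrsim v(\delta)/n$. If $\kappa<2$, then $v(\delta)/n\ge m^{-\kappa-4\beta+1}\ge\nu^{2\beta}$. If $\kappa>2$, then $\delta=1$ and $v(1)/n\ge m^{-6\beta}=\nu^{2\beta}$. So $q_\delta\gtrsim1$ and $I(h^\circ)\gtrsim1$. Lemma \ref{scale} gives $h^*\lesssim h^\circ$.
\end{proof}

\section{Subsequent inference}

\begin{proof}[\bf Proof of Theorem \ref{clt}]
Write $v=v(\delta)$. The conditions on $\delta$ say that $s_n=o(\delta)$ and $\delta^\beta=o(\sqrt{v/n})$. For $h\in\D\cap[s_n,2s_n)$ and large $n$, the scale $\delta$ is therefore exposed and $i_\delta\ge1$. So $h^*\le2s_n$, and $\widehat\tau_r-\tau_r=O_P(s_n)$ by Theorem \ref{upper}. Conditioning on the first half, it suffices to treat nonrandom $t=\widehat\tau_r$ with $t-\tau_r=O(s_n)$.

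Lemmas \ref{means} and \ref{var} give
\begin{align*}
\widehat F(\varphi_{\delta,t})&=\vartheta_rc(t,t)\delta^\kappa(1+o_P(1)),\\
F(\psi_{\delta,t})&=\vartheta_rc(t,t)\delta^{\kappa-1}(t-\tau_r)+o(\sqrt{v/n}).
\end{align*}
With $V_i=Y_iZ_{i1}(\psi_{\delta,t})$, it follows that
$$\widetilde\tau_r-\tau_r=-\frac{\delta}{n\widehat F(\varphi_{\delta,t})}\sum_{i=1}^n(V_i-\E V_i)+o_P(s_n),\qquad(\E V_1)^2=O(v/n).$$

We next show that $\E V_1^2\asymp v$. The upper bound is in the proof of Lemma \ref{var}. For the lower bound,
$$L\,\E V_1^2\ge\E Z_1(\psi_{\delta,t})^2\ge\V\Big(\int\psi_{\delta,t}X\Big)+\frac{\varsigma^2}m\int\psi_{\delta,t}^2 .$$
The variance equals $c(t,t)\delta^\kappa\iint\psi(x)\psi(y)|x-y|^\kappa dx\,dy+o(\delta^\kappa)$. For $\kappa<2$ the double integral is a nonzero multiple of $\int|\widehat\psi|^2|\omega|^{-1-\kappa}d\omega$, so the variance is $\gtrsim\delta^\kappa$. This suffices if $\delta\ge\rho$. If $\varsigma^2\ge c_1m^{-\kappa}$, the second term is $\gtrsim\nu/\delta$.

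Given $\G$, $N_1(p)$ is a mean of independent centered variables, so
$$\E(N_1(p)^4|\G)\le C\Big(\int p^2Q\Big)^2+\frac Cm\int p^4Q^2 .$$
As after \eqref{condvar}, $\|Q(s)\|_4\le C\nu$. With $\E Y^8<\infty$ we obtain $\E V_1^4=O\big(v^2(1+1/(m\delta))\big)$. Finally, $nm\delta\to\infty$. This is clear if $m\delta\ge1$. Otherwise it follows from $n\delta^{2\kappa}/v\le nm\delta\,(m\delta^2)^\kappa\le nm\delta$.

Thus $\E V_1^4=o(nv^2)$. Lyapunov's theorem applies to $\sum(V_i-\E V_i)$, and $\sum V_i^2/(n\V V_1)\to1$ in probability. Both claims follow from Slutsky's lemma.
\end{proof}

\end{document}
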